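\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\le\leqslant
\let\ge\geqslant

\title{Square coloring planar graphs within fifteen colors of Wegner's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wegner conjectured in 1977 that the square of a planar graph with maximum degree $\Delta\ge 8$ can be colored with $\lfloor 3\Delta/2\rfloor+1$ colors. This was recently proved for $\Delta$ above an unspecified threshold. Below that threshold, the known bounds have leading term $2\Delta$, $9\Delta/5$ or $5\Delta/3$. We show that $\lceil 3\Delta/2\rceil+15$ colors suffice for every $\Delta$, and that this also holds for list coloring when $\Delta\ge 15$. Our results improve the best explicit bound for each $\Delta\ge 16$. The proof uses neither probability nor a computer. It combines a short discharging argument with a new algebraic form of greedy coloring, in which a nonzero polynomial guarantees that the most constrained vertices can still be colored when their turn comes.
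\end{abstract}

\section{Introduction}

Most coloring theorems for planar graphs follow the pattern of the Four Color Theorem. A discharging argument shows that some configuration must occur, and a coloring of the rest of the graph is then extended to that configuration. Often the extension is greedy: some vertex sees fewer colors than are available.

We study a problem for which greedy extension is known to be too weak. In a \emph{distance-$2$ coloring} of a graph $G$, vertices that are adjacent or have a common neighbor get different colors. Such a coloring is a proper coloring of the square $G^2$, and $\chi_2(G)$ denotes the least number of colors it can use. Squares of planar graphs with maximum degree $\Delta$ can have minimum degree about $9\Delta/5$~\cite{AH,BBGH}, whereas about $3\Delta/2$ colors should be enough.

\begin{conjecture}[Wegner~\cite{Wegner}]\label{conj}
If $G$ is planar and has maximum degree $\Delta$, then
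\[
\chi_2(G)\le
\begin{cases}
7 & \text{for } \Delta=3,\\
\Delta+5 & \text{for } 4\le\Delta\le 7,\\
\lfloor 3\Delta/2\rfloor+1 & \text{for } \Delta\ge 8.
\end{cases}
\]
\end{conjecture}

Each of these values is attained; see~\cite{Cranston} for a survey. The conjecture is settled at both ends of its range. The case $\Delta=3$ is due to Thomassen~\cite{Thomassen} and to Hartke, Jahanbekam and Thomas~\cite{HJT}. For large degrees, Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} obtained $(3/2+o(1))\Delta$, even for list coloring (see also~\cite{AEH}). Very recently, Lu and Wang~\cite{LW} proved the conjectured bound for all $\Delta\ge D_0$, where $D_0$ is an unspecified constant. These proofs rest on Kahn's probabilistic approach to list edge-coloring, which only applies to very large degrees.

In between, the known bounds are far from the conjecture. For $\Delta=4$, Bousquet, Deschamps, de Meyer and Pierron~\cite{BDMP4} obtained $12$ colors by using linear programming to search for discharging rules. The same authors proved $\chi_2(G)\le2\Delta+7$ for $\Delta\ge9$~\cite{BDMP}. Deniz~\cite{Deniz} extended this to all $\Delta$, and Yu and Chen (see~\cite{LW}) lowered it to $2\Delta+6$ for $\Delta\ge 8$. Borodin, Broersma, Glebov and van den Heuvel~\cite{BBGH} proved the bounds $\Delta+39$ for $21\le\Delta\le46$ and $\lceil 9\Delta/5\rceil+1$ for $\Delta\ge47$. Molloy and Salavatipour~\cite{MS} proved $\lceil5\Delta/3\rceil+78$ in general and $\lceil5\Delta/3\rceil+25$ for $\Delta\ge241$.

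\paragraph{Our results.}
We prove Conjecture~\ref{conj} up to fifteen colors, for all degrees at once.

\begin{theorem}\label{thm:main}
Every planar graph $G$ with maximum degree $\Delta$ satisfies
\[
\chi_2(G)\le\lceil 3\Delta/2\rceil+15 .
\]
If $\Delta\ge15$, then $G^2$ is even $(\lceil 3\Delta/2\rceil+15)$-choosable.
\end{theorem}

The existence of some additive constant follows from~\cite{LW}, but the constant obtained in that way is proportional to $D_0$. We derive Theorem~\ref{thm:main} from the following sharper statement.

\begin{theorem}\label{thm:primes}
Let $\Delta\ge18$, and let $p_0,\dots,p_j$ be primes, not necessarily distinct, such that
\[
n:=\sum_{i=0}^j(p_i-1)\le\lfloor\Delta/2\rfloor-8 .
\]
Then the square of every planar graph with maximum degree at most $\Delta$ is $(2\Delta+2-n+2j)$-choosable.
\end{theorem}

For instance, $\lceil3\Delta/2\rceil+10$ colors suffice whenever $\lfloor\Delta/2\rfloor-7$ is prime. Theorem~\ref{thm:primes} improves the explicit bounds listed above for every $\Delta\ge16$. Here are some values, all obtained with $j=0$.

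\begin{center}
\begin{tabular}{l|rrrrr}
$\Delta$ & 20 & 30 & 50 & 100 & 1000\\ \hline
Previous explicit bound & 46 & 66 & 91 & 181 & 1692\\
Theorem~\ref{thm:primes} & 40 & 56 & 86 & 160 & 1512\\
Conjecture~\ref{conj} & 31 & 46 & 76 & 151 & 1501
\end{tabular}
\end{center}

\paragraph{Greedy coloring with a certificate.}
As in~\cite{HHMR}, we view a vertex of small degree with two neighbors of large degree as an edge of a multigraph. The proofs in~\cite{AEH,HHMR,LW} color all other vertices first and this multigraph last, and must then cope with very uneven lists. We interleave the two kinds of vertices instead. The vertices are colored one at a time, and we maintain a polynomial certificate that the remaining edges of a bipartite multigraph can still be colored. The first colors placed in a neighborhood do not affect the certificate at all, and each later vertex has few colors that would destroy it. This procedure (Theorem~\ref{thm:color}) is our main contribution, and it does not use planarity.

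Several ingredients come from earlier work. The link between Vandermonde determinants and signed edge-colorings belongs to the Alon--Tarsi method~\cite{AT,EG}. Our initial certificate relies on a theorem of Glynn~\cite{Glynn}, and on an idea of H\"aggkvist and Janssen~\cite{HJ}: leaving some exponents unused restricts the terms that contribute to a coefficient. Obtaining the factor $3/2$ from a cut that keeps half of the edges goes back to Borodin, Kostochka and Woodall~\cite{BKW}. Our two configurations are variants of the stars and bunches of~\cite{BBGH}.

\section{Preliminaries}

Graphs are finite and simple, while multigraphs may have parallel edges. We write $N[v]$ for the closed neighborhood of a vertex $v$ and $\deg(v)$ for its degree, with the graph as a subscript when needed.

A \emph{triangulation} is a plane graph with at least four vertices in which every face is a triangle. The neighbors of a vertex of a triangulation, in cyclic order, form a cycle called its \emph{link}. A triangle is \emph{separating} if it does not bound a face. Each vertex of a separating triangle has a neighbor strictly inside it and a neighbor strictly outside it.

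A \emph{$D$-system} on a finite set $S$ is a finite family of subsets of $S$, each of size at most $D$. A subset may occur several times, and its occurrences count as different sets of the system. Two distinct elements \emph{conflict} if some set of the system contains both. The system is \emph{$k$-choosable} if, whenever each $u\in S$ has a list $L(u)$ of $k$ colors, the elements can be colored from their lists so that conflicting elements get different colors. Thus $G^2$ is $k$-choosable exactly when the system of closed neighborhoods of $G$ is. We always take colors to be real numbers.

A polynomial is \emph{alternating} if it changes sign whenever two of its variables are exchanged. Equivalently, it is the Vandermonde determinant of its variables times a symmetric polynomial. With at most one variable, the condition is empty.

\section{Overview of the proof}

The planar part of the proof produces an ordering of the vertices, and the algebraic part colors along this ordering. The two parts meet in the following definition.

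\begin{definition}
Let $1\le f\le D$, and consider a $D$-system on a linearly ordered set $S$. An element of a set $Q$ of the system is \emph{early} in $Q$ if it is among the first $f$ elements of $Q$, and \emph{late} in $Q$ otherwise. An \emph{$f$-schedule} consists of a linear order on $S$ and a division of the sets of the system into two \emph{sides}, such that every $u\in S$ satisfies one of the following.
\begin{itemize}
\item[(S1)] There is a set $Q$ containing $u$ such that $u$ is early in every other set containing it, and at most $f$ predecessors of $u$ outside $Q$ conflict with $u$.
\item[(S2)] The element $u$ is late in exactly two sets, these sets are on different sides, and their union contains every predecessor of $u$ that conflicts with $u$.
\end{itemize}
\end{definition}

An element of type (S1) conflicts with fewer than $D+f$ predecessors, but an element of type (S2) may conflict with $2D-2$ of them. The next theorem says that the second type costs almost nothing.

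\begin{theorem}\label{thm:color}
Suppose that $D-f=\sum_{i=0}^j(p_i-1)$ for some primes $p_0,\dots,p_j$. Then every $D$-system with an $f$-schedule is $(D+f+2j)$-choosable.
\end{theorem}

In planar graphs we can take $f$ close to $D/2$. For the induction, we allow auxiliary vertices that need no color.

\begin{theorem}\label{thm:schedule}
Let $D\ge19$ and $\lfloor(D+18)/2\rfloor\le f\le D$. Let $T$ be a triangulation and let $S\subseteq V(T)$ be such that $Q_v:=N_T[v]\cap S$ has size at most $D$ for every $v\in V(T)$. Then some $D$-system on $S$ contains the family $(Q_v)_{v\in V(T)}$ and has an $f$-schedule.
\end{theorem}

We find two unavoidable configurations in Section~\ref{sec:unavoid}, and we prove Theorems~\ref{thm:schedule} and~\ref{thm:color} in Section~\ref{sec:reduce}. Let us first deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Let $G$ be planar with maximum degree at most $\Delta$. We may assume that it has at least four vertices. Add edges to make $G$ a triangulation, and subdivide each added edge once. Then insert in each face a new vertex adjacent to all vertices of that face. The result is a triangulation $T$. With $S=V(G)$, we have $Q_v=N_G[v]$ for $v\in S$ and $|Q_v|\le3$ for $v\notin S$.

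Put $D=\Delta+1$ and $f=D-n$. The bound on $n$ is equivalent to $f\ge\lfloor(D+18)/2\rfloor$. By Theorems~\ref{thm:schedule} and~\ref{thm:color}, lists of size $D+f+2j=2\Delta+2-n+2j$ suffice to color $G^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Delta\ge24$, and let $n=2\lfloor\Delta/4\rfloor-8\ge 4$. Helfgott~\cite{Helfgott} proved that every odd integer greater than $5$ is a sum of three primes. Applying this to $n+3$, we may use Theorem~\ref{thm:primes} with $j=2$. It gives the bound
\[
2\Delta+14-2\lfloor\Delta/4\rfloor\le\lceil3\Delta/2\rceil+15 .
\]
For $15\le\Delta\le23$, the choice $j=0$ and $p_0=2$ gives $2\max(\Delta,18)+1\le\lceil3\Delta/2\rceil+15$. For $\Delta\le14$, the bound $\chi_2(G)\le2\Delta+7$ of~\cite{Deniz} is enough.
\end{proof}

\section{Unavoidable set of configurations}\label{sec:unavoid}

\subsection{The configurations}

A vertex of a triangulation is \emph{minor} if its degree is at most $5$, and \emph{big} if its degree is at least $18$.
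\begin{itemize}
\item A vertex is \emph{light} if it is minor and its link can be written $xy_1\dots y_r$, where no $y_i$ is big and $\sum_{i=1}^r(\deg(y_i)-3)\le20$.
\item A vertex is \emph{inner} if its link can be written $vyw$ or $vywz$, where $v$ and $w$ are big, $\deg(y)\le6$, $N[y]\subseteq N[v]\cup N[w]$, and $z$ (if present) is minor. We call $v$ and $w$ its \emph{poles}.
\end{itemize}

\begin{lemma}\label{lem:inner}
Let $u$ have link $vyw$ or $vywz$, with $v$ and $w$ big. Then every minor neighbor $t$ of $u$ satisfies $N[t]\subseteq N[v]\cup N[w]$. Moreover, if $z$ is present and minor, then $y$ and $z$ are not adjacent.
\end{lemma}

\begin{proof}
The link of $t$ contains the path $vuw$ and at most two other vertices, so each of these is next to $v$ or $w$ on the link. This proves the first statement. Now take $t=z$. If $y$ is on the link of $z$, say next to $v$, then $vyz$, $vzu$ and $vuy$ are faces. Hence $\deg(v)=3$, a contradiction.
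\end{proof}

In particular, such a vertex $u$ is inner whenever all its neighbors other than $v,w$ are minor. Also, if $u$ is inner with poles $v,w$, then
\begin{equation}\label{eq:inner}
N[t]\subseteq N[v]\cup N[w]\qquad\text{for every }t\in N[u].
\end{equation}

\begin{theorem}\label{thm:unavoid}
Every triangulation contains one of the following configurations.
\begin{itemize}
\item[$(C_1)$] A light vertex for which $y_1\dots y_r$ is an induced path.
\item[$(C_2)$] A big vertex with at most $17$ neighbors that are not inner.
\end{itemize}
\end{theorem}

In the rest of this section, we assume that a triangulation $T$ contains neither configuration and derive a contradiction.

\subsection{Separating triangles}

Call a separating triangle \emph{thin} if it has a minor vertex and no big vertex. If $T$ has no thin triangle, let $T_0=T$. Otherwise, choose a thin triangle $K$ with as few vertices inside as possible, let $T_0$ consist of $K$ and its inside, and call the vertices of $K$ \emph{roots}.

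For each vertex $v$ of $T_0$ that is not a root, put $d(v)=\deg_T(v)=\deg_{T_0}(v)$. If there are roots, put $d(v)=7$ for one root that is minor in $T$, and $d(v)=17$ for the two others. The first of these has at most two neighbors in $T_0$ that are not roots.

Until the end of Section~\ref{sec:unavoid} we work in $T_0$, and \emph{the words minor, big, light and inner refer to $d$ instead of the degree}. Roots are then neither minor nor big, and Lemma~\ref{lem:inner} still applies. Since $d\ge\deg_T$, a vertex that is light or inner in the new sense is also light or inner in $T$. Hence every big vertex has at least $18$ neighbors that are not inner.

Furthermore, there is no light vertex. Indeed, let $u$ be one. As $T$ avoids $(C_1)$, there is an edge $y_iy_h$ with $h\ge i+2$, and $uy_iy_h$ is a thin triangle of $T$. So $K$ exists. The new triangle lies in $T_0$ and passes through $u$, which is not a root. It thus has fewer vertices inside than $K$, a contradiction.

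\subsection{Discharging rules}

\paragraph{Chains.}
A \emph{tip} is a vertex $u_0$ with link $vu_1w$, where $v,w$ are big and $d(u_1)\le7$. For each tip, fix the names $v$ and $w$, and write the link of $v$ as $wu_0u_1u_2\dots$. As long as $d(u_1)=\dots=d(u_i)=4$, the link of $u_i$ is $vu_{i-1}wu_{i+1}$, and in particular $u_{i+1}\ne w$. So there is a first $h\ge1$ with $d(u_h)\ne4$. If $d(u_h)=3$, then the link of $v$ is $wu_0\dots u_h$ and all the $u_i$ are inner, which is impossible. Hence $d(u_h)\ge5$.

We call $u_0\dots u_h$ a \emph{chain}, with \emph{poles} $v,w$ and \emph{end} $a=u_h$, and we write $a^-=u_{h-1}$. The poles are adjacent, and $va^-w$ is a path in the link of $a$. A chain is determined by $a$ and $a^-$, since it can be traced back from them.

Each chain has a type and a \emph{sponsor}. When $d(a)=6$, we write the link of $a$ as $va^-wbtc$.
\begin{itemize}
\item[] \emph{Type 1:} $d(a)\in\{5,7\}$. The sponsor is $a$.
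\item[] \emph{Type 2:} $d(a)\ge8$, or $d(a)=6$ and $a^-$ is inner. The sponsor is $a^-$.
\item[] \emph{Type 3:} $d(a)=6$, $a^-$ is not inner and $b$ is not minor. The sponsor is $w$.
\item[] \emph{Type 4:} $d(a)=6$, $a^-$ is not inner and $b$ is minor. The sponsor is $b$.
\end{itemize}

\begin{claim}\label{clm:type4}
For a chain of type 4, we have $d(b)\ge4$, and no other chain ends at $a$.
\end{claim}

\begin{proof}
The vertex $t$ is adjacent to neither $v$ nor $w$. Otherwise $N[a]\subseteq N[v]\cup N[w]$, and $a^-$ would be inner. The link of $b$ contains the path $wat$, so $d(b)\ne3$. The poles of any chain ending at $a$ are adjacent big vertices at distance two on the link of $a$. As $a^-$ and $b$ are minor, they must be $v$ and $w$, and this determines the chain.
\end{proof}

\paragraph{The rules.}
Each vertex $v$ starts with charge $\deg_{T_0}(v)-6$. By Euler's formula, the total charge is $-12$. Define
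\[
\rho(v)=
\begin{cases}
0 & \text{if } d(v)\le7,\\
1-6/d(v) & \text{if } 8\le d(v)\le17,\\
2/3 & \text{if } d(v)\ge18.
\end{cases}
\]
We apply three rules, the first of which is close to those of~\cite{BDMP}.
\begin{itemize}
\item[\textbf{R1}] For each face that contains $v$ and has a minor vertex, $v$ gives $\rho(v)$, shared equally among the minor vertices of that face.
\item[\textbf{R2}] Each inner vertex receives $\frac13$ from each of its poles.
\item[\textbf{R3}] Each tip receives $\frac13$ from the sponsor of its chain.
\end{itemize}

\subsection{Final charges}

\begin{lemma}\label{lem:major}
Every vertex $v$ that is neither minor nor a root ends with non-negative charge.
\end{lemma}

\begin{proof}
If $d(v)=6$, then $v$ gives nothing. If $d(v)=7$, then $v$ only pays for the chains that end at $v$. Each of them arrives through its own minor neighbor, which lies between two big vertices on the link of $v$. So there are at most three such chains. If $8\le d(v)\le17$, then $v$ gives at most $\rho(v)d(v)=d(v)-6$.

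Let $v$ be big. It only sponsors chains of type 3. We assign each of them to the corresponding face $vab$, which has no minor vertex and so costs nothing under \textbf{R1}. At most two chains are assigned to this face, one ending at $a$ and one ending at $b$. Hence \textbf{R1} and \textbf{R3} together cost $v$ at most $\frac23$ per face. Including \textbf{R2}, it gives at most $\frac23d(v)+\frac13(d(v)-18)=d(v)-6$.
\end{proof}

Now let $u$ be minor. Under \textbf{R1}, each neighbor $v$ gives $u$ the amount $\rho(v)$, plus a \emph{bonus} of $\rho(v)/2$ for each of the two faces at $uv$ whose third vertex is not minor. If $u$ sponsors a chain of type 4, then the face $uaw$ yields a bonus of $\frac13$ from $w$. By Claim~\ref{clm:type4}, different chains give different faces. Therefore:
\begin{equation}\label{eq:bonus}
\text{each chain of type 4 sponsored by $u$ is paid for by its own bonus.}
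\end{equation}

\begin{lemma}\label{lem:onebig}
Every minor vertex $u$ with at most one big neighbor ends with non-negative charge.
\end{lemma}

\begin{proof}
The vertex $u$ can only sponsor chains of type 4, at most one for each neighbor $a$ with $d(a)=6$. Let $x$ be a neighbor maximizing $d(x)$, and let $Y$ be the set of the other neighbors. No vertex of $Y$ is big. Since $u$ is not light, $\sum_{y\in Y}d(y)$ is at least $27$, $30$ or $33$ when $d(u)$ is $3$, $4$ or $5$ respectively. In particular, some $y\in Y$ has $d(y)\ge8$. Put
\[
\eta=\sum_{y\in Y,\ d(y)\ge8}(d(y)-6)\ \ge\ 1+\sum_{y\in Y}(d(y)-7)\ \ge\ 6 ,
\]
and let $\delta=\min(d(x),18)$. The sum $\rho^*$ of $\rho$ over all neighbors of $u$ satisfies
\[
\rho^*\ge\frac{\delta-6}{\delta}+\frac{\eta}{\delta}\ge1+\frac{\eta-6}{18}.
\]
\begin{itemize}
\item If $d(u)=5$, then $\rho^*\ge1$, and we conclude by~\eqref{eq:bonus}.
\item If $d(u)=4$ and no neighbor is minor, then $\eta\ge10$, so $u$ receives $2\rho^*\ge\frac{22}9$. Since $6+6+17<30$, it sponsors at most one chain, and $\frac{22}9-\frac13>2$.
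\item If $d(u)=4$ and some neighbor is minor, then the values of $d$ on the two other vertices of $Y$ add up to at least $25$. Both are at least $8$, and $\eta\ge13$. So $u$ sponsors nothing and receives at least $\frac32\rho^*\ge\frac{25}{12}>2$.
\item If $d(u)=3$, then $d(y)\ge10$ for both $y\in Y$, and $\eta\ge15$. So $u$ sponsors nothing and receives $2\rho^*\ge3$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:twobig}
Every minor vertex $u$ with at least two big neighbors ends with non-negative charge.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $d(u)=5$.
By~\eqref{eq:bonus}, we may ignore the bonuses and the chains of type 4. If $u$ has exactly two big neighbors, it receives at least $\frac43$ and is the end of at most one chain. Otherwise it receives at least $2$ and is the end of at most two chains. Either way it keeps at least $1$.

\smallskip\noindent
\textbf{Case 2.} $d(u)=3$.
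Let $vyw$ be the link of $u$, with $v,w$ big. By Claim~\ref{clm:type4}, $u$ can only sponsor a chain of which it is itself the tip. If $d(y)\ge8$, then $u$ is not a tip, and it receives at least $2(\frac43+\frac14)>3$.

Otherwise $u$ is a tip. If $y$ is minor, then $u$ is inner, and it receives $2+\frac23$ by \textbf{R1} and \textbf{R2}. If $y$ is not minor, then $u$ receives $\frac83$ by \textbf{R1}. In both situations \textbf{R3} supplies the missing $\frac13$, unless $u$ is its own sponsor. In that event $d(y)=6$ and $u$ is inner, so it receives $\frac83+\frac23>3$.

\smallskip\noindent
\textbf{Case 3.} $d(u)=4$.
Here $u$ only sponsors chains of types 2 and 4. For type 2, it must have a minor neighbor lying between two big vertices on its link, and the end of the chain is the opposite neighbor.

If $u$ has no minor neighbor, then it receives at least $\frac83$. It sponsors at most two chains, both of type 4, so it keeps at least $2$.

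Suppose next that $u$ has a minor neighbor, but none between two big vertices. Then it has exactly two big neighbors, and they are consecutive on its link. Each of them gives $1$, counting only the bonus of the face that contains both. All chains sponsored by $u$ have type 4, and the bonuses in~\eqref{eq:bonus} have not been counted yet. So $u$ keeps at least $2$.

It remains to consider a link $vywz$ with $v,w$ big and $z$ minor. If $y$ is minor, then $u$ is inner, sponsors nothing, and receives $\frac43+\frac23=2$. Otherwise $u$ receives $2+2\rho(y)$ by \textbf{R1}. Every chain it sponsors ends at $y$, and by Claim~\ref{clm:type4} there is at most one. Assume that there is one. If $d(y)\ge8$, then $2\rho(y)\ge\frac12$ pays for it.

Otherwise $d(y)=6$, and it is enough to show that $u$ is inner, as \textbf{R2} then pays for the chain. For type 2 this holds by definition. For type 4, use the notation of the chain. Then $u=b$, $y=a$, and the big neighbors of $u$ are $w$ and $t$, where the link of $a$ is $va^-wbtc$. The poles $v,w$ of the chain are adjacent, so $N[a]\subseteq N[w]\cup N[t]$. Hence $u$ is inner.
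\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unavoid}]
By Lemmas~\ref{lem:major} to~\ref{lem:twobig}, only roots can end with negative charge. So there are roots. A root sponsors no chain: the only candidate is the root with $d=7$, but the end of a chain has three neighbors that are not roots. The outer face of $T_0$ has no minor vertex. Thus a root $v$ with $g=\deg_{T_0}(v)\ge3$ ends with at least
\[
g-6-\rho(v)(g-1)\ \ge\ 2(1-\rho(v))-5 .
\]
The total charge is therefore at least $2\left(1+\frac6{17}+\frac6{17}\right)-15>-12$, a contradiction.
\end{proof}

\section{Reducing configurations}\label{sec:reduce}

\subsection{Building a schedule}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
Note that $f\ge18$. We use induction on $|V(T)|+|S|$. If $|V(T)|\le18$, then all elements satisfy (S1) for any order and any choice of sides. Otherwise, by Theorem~\ref{thm:unavoid}, one of the following cases occurs.

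\smallskip\noindent
\textbf{Case 1.} Some vertex $u\notin S$ is inner, or is the light vertex of a configuration $(C_1)$.

Delete $u$. If $u$ is inner with link $vywz$, add the edge $yz$. If $u$ comes from $(C_1)$, add the edges $y_1y_i$ for $3\le i\le r$. These edges were absent, by Lemma~\ref{lem:inner} or by the definition of $(C_1)$. So we obtain a triangulation $T'$.

Let $Q'_t=N_{T'}[t]\cap S$. We have $Q'_t=Q_t$ unless $t$ is an endpoint of a new edge. For such an endpoint, $\deg_T(t)\le17$ and $\deg_{T'}(t)\le18$, so
\[
Q_t\subseteq Q'_t,\qquad |Q_t|\le18\le f,\qquad |Q'_t|\le19\le D .
\]
Apply the induction hypothesis to $(T',S)$. To the resulting system, add $Q_u$ and the sets $Q_t$ of the endpoints of new edges, on arbitrary sides. No element is late in an added set. The added sets create no new conflict either. For $Q_t$ this is clear, and for $Q_u$ it holds because the link of $u$ is a cycle of length at most $5$ in $T'$. So we still have an $f$-schedule.

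\smallskip
In the two other cases we choose a nonempty set $X\subseteq S$ and apply the induction hypothesis to $(T,S\setminus X)$. We then enlarge each set $Q_t\setminus X$ to $Q_t$, and put the elements of $X$ at the end of the order. This does not affect (S1) or (S2) for the elements of $S\setminus X$.

\smallskip\noindent
\textbf{Case 2.} Some vertex $u\in S$ is the light vertex of a configuration $(C_1)$.

Take $X=\{u\}$. We check (S1) with the set $Q_x$. The other sets containing $u$ have at most $18$ elements, so $u$ is early in them. It suffices to show that
\[
W=\bigl(N[y_1]\cup\dots\cup N[y_r]\bigr)\setminus N[x]
\]
has at most $18$ elements, since $W$ contains every element outside $Q_x$ that conflicts with $u$.

Put $y_0=y_{r+1}=x$. The closed neighborhoods of two adjacent vertices share at least four vertices, so $|N[y_i]\setminus N[y_{i\pm1}]|\le\deg(y_i)-3$. If every $y_i$ with $1\le i\le r$ has degree at most $4$, then $|W|\le4$. Otherwise let $1\le h\le r$ be such that $\deg(y_h)\ge5$. The set $N[y_{h-1}]\cup N[y_{h+1}]$ contains $y_h$ and five consecutive vertices of its link. It thus misses at most $\deg(y_h)-5$ vertices of $N[y_h]$. Starting from $N[x]$, add the closed neighborhoods of $y_1,\dots,y_{h-1}$, then those of $y_r,\dots,y_{h+1}$, and finally that of $y_h$. We get $|W|\le\sum_{i=1}^r(\deg(y_i)-3)-2\le18$.

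\smallskip\noindent
\textbf{Case 3.} All inner vertices lie in $S$, and some big vertex $v$ forms a configuration $(C_2)$.

Let $X$ be the set of inner neighbors of $v$. It is nonempty since $v$ is big, and $|Q_v\setminus X|\le18$. Each $u\in X$ has $v$ as a pole; let $w(u)$ be its other pole.

No element of $S\setminus X$ is late in $Q_v$, so we are free to change the side of $Q_v$. Choose it so that at most half of the elements $u\in X$ have $Q_{w(u)}$ on the same side as $Q_v$, and put these elements first in $X$. They are all early in $Q_v$, because
\[
|Q_v\setminus X|+\left\lfloor\frac{|X|}2\right\rfloor
=\left\lfloor\frac{|Q_v\setminus X|+|Q_v|}2\right\rfloor
\le\left\lfloor\frac{18+D}2\right\rfloor\le f .
\]

Let $u\in X$. Apart from $Q_v$ and $Q_{w(u)}$, the sets containing $u$ have at most $7$ elements, so $u$ is early in them. By~\eqref{eq:inner}, every element conflicting with $u$ lies in $Q_v\cup Q_{w(u)}$. If $u$ is early in one of these two sets, it satisfies (S1) with the other one. Otherwise the two sets are on different sides, and $u$ satisfies (S2).
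\end{proof}

\subsection{Certificates}

We turn to Theorem~\ref{thm:color}. Fix $D$, $f$ and $p_0,\dots,p_j$ as in its statement, and put
\[
n=D-f,\qquad m=D+j .
\]
The lists then have size $D+f+2j=m+f+j$.

Let $H$ be a bipartite multigraph in which each edge $e$ has such a list $L(e)$ and a variable $x_e$. We denote vertices of $H$ by $Q$, since they will be the sets of our system. A \emph{probe} for $e$ is a linear form $\lambda_e$ on $\mathbb R[x_e]$ with two properties: it is a linear combination of evaluations at points of $L(e)$, and it vanishes on all polynomials of degree at most $m+f-2$.

Suppose that every edge has a probe, and let $E\subseteq E(H)$. A \emph{certificate} for $E$ is a family $\omega=(\omega_Q)_{Q\in V(H)}$ of real polynomials such that:
\begin{itemize}
\item $\omega_Q$ is an alternating polynomial in the variables of the edges of $E$ incident with $Q$, of degree less than $m$ in each of them;
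\item the number $\Phi(\omega):=\bigl(\bigotimes_{e\in E}\lambda_e\bigr)\bigl(\prod_Q\omega_Q\bigr)$ is nonzero.
\end{itemize}
Here each probe is applied in its own variable. Note that $\Phi$ is linear in each $\omega_Q$.

\begin{lemma}\label{lem:special}
If $\omega$ is a certificate for $E$ and $e\in E$, then for some $c\in L(e)$ the substitution $x_e=c$ turns $\omega$ into a certificate for $E\setminus\{e\}$.
\end{lemma}

\begin{proof}
The nonzero number $\Phi(\omega)$ is a linear combination of the numbers $\Phi(\omega|_{x_e=c})$ with $c\in L(e)$.
\end{proof}

To construct a certificate, we count edge-colorings with signs. Consider a $q$-regular multigraph in which the edges at each vertex are linearly ordered. A proper edge-coloring with $q$ ordered colors defines a permutation at each vertex. The \emph{sign} of the coloring is the product of the signs of these permutations. The next lemma is essentially due to Glynn~\cite{Glynn}, and we include a proof for completeness.

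\begin{lemma}\label{lem:glynn}
Let $p$ be a prime. In a $(p-1)$-regular bipartite multigraph, the signs of the proper edge-colorings with $p-1$ colors have a nonzero sum.
\end{lemma}

\begin{proof}
Identify both parts with $[N]=\{1,\dots,N\}$, and let $\mu=(\mu_{ab})$ be the matrix of edge multiplicities. A coloring yields permutations $\pi_1,\dots,\pi_{p-1}$ of $[N]$ whose permutation matrices add up to $\mu$. Each such tuple comes from exactly $\prod\mu_{ab}!$ colorings.

A coloring also yields two bijections $\alpha,\beta$ from the edge set to $[N]\times[p-1]$. They record the color of an edge together with its left or right endpoint. With lexicographic orders, their signs are the products of the signs at the left and at the right vertices. Since $\beta\alpha^{-1}(a,i)=(\pi_i(a),i)$, the coloring has sign $\varepsilon\prod_i\operatorname{sgn}(\pi_i)$, where $\varepsilon=\pm1$ does not depend on the coloring. Hence our sum is $\varepsilon\prod\mu_{ab}!$ times the coefficient of $\prod X_{ab}^{\mu_{ab}}$ in $\det(X)^{p-1}$, where $X$ is an $N\times N$ matrix of indeterminates.

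Over an algebraically closed field of characteristic $p$, let $g(X)$ be the coefficient of $(y_1\cdots y_N)^{p-1}$ in $\prod_a\bigl(\sum_bX_{ab}y_b\bigr)^{p-1}$. Linear substitutions preserve the ideal $(y_1^p,\dots,y_N^p)$, and the top-degree part of the quotient is spanned by $(y_1\cdots y_N)^{p-1}$. So $g$ is multiplicative, and it is therefore equal to $1$ on the perfect group $SL_N$. It agrees with $\det^{p-1}$ on diagonal matrices, hence on $GL_N$, hence as a polynomial. The coefficient above is thus congruent to $((p-1)!)^N/\prod\mu_{ab}!$ modulo $p$, and it is nonzero.
\end{proof}

\begin{lemma}\label{lem:start}
If $H$ has maximum degree at most $n$, then probes can be chosen so that $E(H)$ has a certificate.
\end{lemma}

\begin{proof}
We may assume that $H$ is $n$-regular. Indeed, we can embed it in an $n$-regular bipartite multigraph, give arbitrary lists to the new edges, and remove these edges afterwards with Lemma~\ref{lem:special}. The new vertices then only contribute nonzero constants.

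By K\H{o}nig's theorem, $H$ decomposes into spanning subgraphs $H_0,\dots,H_j$, where $H_i$ is $(p_i-1)$-regular. Write $i(e)=i$ for $e\in E(H_i)$, and order the edges at each vertex by non-decreasing $i(e)$. Let $b:\{0,\dots,n-1\}\to\{0,\dots,j\}$ be the non-decreasing function that takes each value $i$ exactly $p_i-1$ times. Define
\[
\omega_Q=\det\bigl(x_e^{\,f+\ell+b(\ell)}\bigr)_{e,\ell}\quad\text{for $Q$ on the left},
\qquad
\omega_Q=\det\bigl(x_e^{\,m-1-r}\bigr)_{e,r}\quad\text{for $Q$ on the right},
\]
where $e$ ranges over the edges at $Q$ and $0\le\ell,r<n$. These polynomials are alternating, and all exponents lie between $0$ and $m-1$. Put
\[
P=\prod_Q\omega_Q,\qquad \sigma_e=m+f-1+i(e).
\]

We claim that the coefficient of $\prod_ex_e^{\sigma_e}$ in $P$ is nonzero. A term contributing to it gives each edge two labels $\ell_e$ and $r_e$. The labels $\ell_e$ at a left vertex, and the labels $r_e$ at a right vertex, take each value in $\{0,\dots,n-1\}$ once. Comparing exponents gives
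\begin{equation}\label{eq:labels}
r_e-\ell_e=b(\ell_e)-i(e).
\end{equation}
Let $B(t)=\sum_{s<t}b(s)$. As $b$ is non-decreasing, $B(r)-B(\ell)\ge b(\ell)(r-\ell)$ for all $\ell$ and $r$. The two parts of $H$ have the same size, so $\sum_eB(r_e)=\sum_eB(\ell_e)$. Summing at each left vertex also gives $\sum_eb(\ell_e)^2=\sum_ei(e)^2$. Together with~\eqref{eq:labels}, this yields
\[
0=\sum_e\bigl(B(r_e)-B(\ell_e)\bigr)\ \ge\ \sum_eb(\ell_e)\bigl(b(\ell_e)-i(e)\bigr)=\frac12\sum_e\bigl(b(\ell_e)-i(e)\bigr)^2 .
\]
Hence $b(\ell_e)=i(e)$ and $r_e=\ell_e$ for every $e$. The contributing terms are thus exactly the proper edge-colorings of $H$ in which each $H_i$ uses the colors in $b^{-1}(i)$. The sign of such a term is the product of the signs of the colorings of $H_0,\dots,H_j$. So the coefficient is a product of $j+1$ sums, each nonzero by Lemma~\ref{lem:glynn}. This proves the claim.

For each $e$, choose $L_e\subseteq L(e)$ of size $\sigma_e+1\le m+f+j$. As in the coefficient formula of the Combinatorial Nullstellensatz~\cite{Schauz}, set
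\[
\lambda_e(R)=\sum_{c\in L_e}\frac{R(c)}{\prod_{c'\in L_e\setminus\{c\}}(c-c')}.
\]
By Lagrange interpolation, $\lambda_e(R)$ is the coefficient of $x_e^{\sigma_e}$ in $R$ whenever $\deg R\le\sigma_e$. Since $\sigma_e\ge m+f-1$, this is a probe. The polynomial $P$ is homogeneous, and by the claim its degree is $\sum_e\sigma_e$. So each of its monomials other than $\prod_ex_e^{\sigma_e}$ has degree less than $\sigma_e$ in some $x_e$, and is sent to zero. Therefore $\Phi(\omega)$ is the coefficient of the claim.
\end{proof}

\subsection{Coloring along a schedule}

We say that $\omega_Q$ \emph{avoids} a finite set $F$ of colors if it vanishes identically whenever one of its variables is given a value in $F$. The next two lemmas handle the early and the late elements of a set. In both, $\omega$ is a certificate for $E$, and $Q$ is a vertex of $H$.

\begin{lemma}\label{lem:early}
For every set $F$ of at most $f$ colors, we can replace $\omega_Q$ by a polynomial avoiding $F$ and still have a certificate for $E$.
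\end{lemma}

\begin{proof}
Let $\pi$ be the linear operator that subtracts from a polynomial in one variable its Lagrange interpolant on $F$. Apply $\pi$ to $\omega_Q$ in each variable in turn. These operations commute, and the result is alternating, avoids $F$, and has degree less than $m$ in each variable.

Applying $\pi$ in the variable $x_e$ changes $\omega_Q$ by a polynomial of degree at most $f-1$ in $x_e$. Only one other polynomial of $\omega$ involves $x_e$, with degree at most $m-1$. So the product of all the polynomials changes by a polynomial of degree at most $m+f-2$ in $x_e$, on which $\lambda_e$ vanishes. Hence $\Phi(\omega)$ does not change.
\end{proof}

\begin{lemma}\label{lem:late}
Suppose that $Q$ is incident with $d$ edges of $E$, that $\omega_Q$ avoids $F$, and that $|F|+d<m$. Then for all but at most $d$ colors $c$, we can replace $\omega_Q$ by a polynomial avoiding $F\cup\{c\}$ and still have a certificate for $E$.
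\end{lemma}

\begin{proof}
There is nothing to prove if $d=0$. Let $x_1,\dots,x_d$ be the variables of $\omega_Q$, and put
\[
A=\prod_{h<h'}(x_{h'}-x_h)\cdot\prod_{h=1}^d\prod_{c'\in F}(x_h-c') .
\]
Then $\omega_Q=As$, where $s$ is symmetric and has degree at most $t:=m-|F|-d\ge1$ in each variable. Let $\tau_0=1,\tau_1,\dots,\tau_d$ be the elementary symmetric polynomials. By the fundamental theorem on symmetric polynomials, $s$ is a linear combination of products of $t$ factors from this list. Since $\Phi$ is linear in $\omega_Q$, we may assume that $s$ is one such product. Write $s=\tau_is'$, where $s'$ is symmetric and has degree at most $t-1$ in each variable.

For a color $c$, consider
\[
\omega_Q^c=As'\prod_{h=1}^d(x_h-c)=\sum_{h=0}^d(-c)^{d-h}A\tau_hs' .
\]
This polynomial is alternating, has degree less than $m$ in each variable, and avoids $F\cup\{c\}$. If we use it in place of $\omega_Q$, then $\Phi$ becomes a polynomial in $c$ of degree at most $d$. Its coefficient of $c^{d-i}$ is $\pm\Phi(\omega)\ne0$, so it has at most $d$ roots.
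\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Fix an $f$-schedule and lists of size $D+f+2j$. Let $H$ be the multigraph whose vertices are the sets of the system and whose edges are the elements of type (S2), each joining the two sets in which it is late. It is bipartite. Its maximum degree is at most $n$, since a set has at most $D-f$ late elements. Take probes and a certificate from Lemma~\ref{lem:start}.

We color the elements in the order of the schedule and maintain the following invariant.
\begin{quote}
Conflicting colored elements have different colors, and the set of uncolored edges of $H$ has a certificate in which each $\omega_Q$ avoids the set $F_Q$ of colors already used on $Q$.
\end{quote}
It holds at the start. Let $u$ be the next element.

\smallskip\noindent
\textbf{Case 1.} The element $u$ has type (S2).

Let $Q$ and $Q'$ be its endpoints in $H$. Give $u$ the color $c$ from Lemma~\ref{lem:special}, and substitute $x_u=c$. The polynomials of a certificate are nonzero, so $c\notin F_Q\cup F_{Q'}$. By (S2), no predecessor conflicting with $u$ has color $c$. The new polynomials at $Q$ and $Q'$ still avoid the old colors. They also avoid $c$, because the old ones were alternating.

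\smallskip\noindent
\textbf{Case 2.} The element $u$ has type (S1), with the set $Q$.

Let $d$ be the number of uncolored edges of $H$ at $Q$. These edges, the colored elements of $Q$, and $u$ are distinct elements of $Q$. Hence $|F_Q|+d\le D-1<m$. We exclude the colors in $F_Q$, the at most $f$ colors of conflicting predecessors outside $Q$, and the at most $d$ exceptional colors of Lemma~\ref{lem:late}. This makes at most $D+f-1$ colors, so some $c\in L(u)$ remains. Give it to $u$, and update $\omega_Q$ with Lemma~\ref{lem:late}.

\smallskip
In both cases, $u$ is early in every set $Q''$ that contains it and has not been updated yet. Such a set has at most $f$ colored elements, including $u$. So Lemma~\ref{lem:early} lets us make $\omega_{Q''}$ avoid all their colors. Doing this for each of these sets in turn restores the invariant. After the last element, we have the required coloring.
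\end{proof}

\section{Further work}

Conjecture~\ref{conj} remains open for $4\le\Delta<D_0$, and our results do not improve the known bounds on $\chi_2$ for $\Delta\le15$. In particular, the bound of $12$ colors from~\cite{BDMP4} for $\Delta=4$ is not affected.

The extra colors in Theorem~\ref{thm:main} have two sources. Up to five of them are arithmetic. Lemma~\ref{lem:glynn} does not extend to all degrees, since the signed sum vanishes for $K_{3,3}$. Using two primes instead of three would replace $15$ by $13$. Goldbach's conjecture has been verified up to $4\cdot10^{18}$~\cite{OHP}, so this improvement is already valid for $20\le\Delta\le8\cdot10^{18}$.

The other extra colors come from the number $18$ in Theorem~\ref{thm:schedule}, which is inherited from Theorem~\ref{thm:unavoid}. That theorem concerns triangulations only, and involves neither colors nor $\Delta$. It seems a natural target for the automatic search for discharging rules developed in~\cite{BDMP4}, since a single improvement would apply to all $\Delta\ge 18$ at once.

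Finally, our proof does not give an efficient coloring algorithm, because we do not know how to evaluate $\Phi$ in polynomial time. A combinatorial proof of Theorem~\ref{thm:color} might provide such an algorithm, and might also remove the need for primes.

\end{document}
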